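\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{prop}[dfn]{Proposition}
\newtheorem{lem}[dfn]{Lemma}
\newtheorem{cor}[dfn]{Corollary}
\newtheorem{rem}[dfn]{Remark}
\newtheorem{ass}[dfn]{Assumption}
\numberwithin{equation}{section}
\newcommand{\bx}{{\bf x}}
\newcommand{\by}{{\bf y}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bu}{{\bf u}}
\newcommand{\bU}{{\bf U}}
\newcommand{\bv}{{\bf v}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cD}{\mathcal{D}}

\begin{document}

\title{A short proof of the dynamical correspondence for blow-up solutions of autonomous ODEs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kodani, Matsue, Ochiai and Takayasu matched the eigenstructures of two matrices attached to a type-I blow-up of an asymptotically quasi-homogeneous ODE: the blow-up power-determining matrix, and the Jacobian matrix at an equilibrium at infinity.
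We give a short, self-contained proof of their theorem.
After a shift and a rescaling, the first matrix and the tangential part of the second are the products $RL$ and $LR$ of the two maps that transport the eigenvectors.
This also determines the Jordan structure at the one exceptional eigenvalue.
The existence criterion for blow-ups and the stability gap follow.
\end{abstract}

\tableofcontents

\section{Introduction}

We study solutions of
\begin{equation}
\label{ODE}
\by' = f(\by),\qquad f:\mathbb{R}^n\to\mathbb{R}^n,
\end{equation}
that {\em blow up}, meaning that $|\by(t)|\to\infty$ as $t$ increases to a finite time $t_{\max}$. We write $\theta(t)=t_{\max}-t$.

When $f$ is asymptotically quasi-homogeneous, there are two ways to describe such solutions.
One is to expand $\by(t)$ as $\theta(t)\to 0$, following Asai et al.\ \cite{Part1}. The leading coefficient is then a root $\bY_0$ of the {\em balance law}, and the later terms are governed by the {\em blow-up power-determining matrix} $A$.
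The other is to compactify the phase space and rescale time \cite{Mat2018, MT2020}. The solution then converges to an equilibrium $\bx_\ast$ of a {\em desingularized vector field} $g$ on the {\em horizon}, the hypersurface that represents infinity.
Kodani, Matsue, Ochiai and Takayasu \cite{KMOT} connected the two descriptions as follows.
\begin{itemize}
\item The roots $\bY_0$ are in bijection with the equilibria $\bx_\ast$ that describe forward blow-up (\cite[Theorem 3.5]{KMOT}; Theorem \ref{thm-roots} below).
\item Explicit rules convert the eigenvalues and generalized eigenvectors of $A$ into those of $Dg(\bx_\ast)$, and back (\cite[Theorem 3.20]{KMOT}; Theorem \ref{thm-main} below).
\end{itemize}
The second statement is their main theorem.
Its proof computes $Dg(\bx_\ast)$ in full, splits it into two auxiliary matrices, derives relations between powers of these matrices, and follows generalized eigenvectors case by case in each direction.

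Our proof does not compute $Dg(\bx_\ast)$.
One identity, immediate from quasi-homogeneity, splits the balance law into a part tangent to the horizon and a part along the scaling direction.
Its zeros give the first correspondence.
Its derivative shows that {\em the two conversion rules of \cite{KMOT}, which we call $L$ and $R$, are factors of the matrices being compared}:
\begin{equation*}
RL = \gamma (A-I),\qquad LR = Dg(\bx_\ast)|_{T_{\bx_\ast}\cE}-\gamma I .
\end{equation*}
Here $\cE$ is the horizon and $\gamma>0$ is a constant.
The second correspondence is thus the elementary fact that $RL$ and $LR$ have the same eigenstructure away from $0$.
This also explains why the eigenvalue $1$ of $A$ is an exception in \cite{KMOT}, and shows what happens there: exactly one Jordan block is shortened by one.
Our hypotheses are slightly weaker than those of \cite{KMOT}, and none of its results is used.

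\bigskip
Section \ref{sec-prelim} fixes the setting.
Section \ref{sec-corr} proves both correspondences and deduces the existence criterion and the stability gap of \cite{KMOT}.
Section \ref{sec-ex} contains two examples.

\begin{rem}[Relation to earlier work]\rm
In Painlev\'e analysis, $A$ appears up to normalization as the Kovalevskaya matrix, and its eigenvector in the scaling direction is classical \cite{AM1989}.
For polynomial fields with positive weights, Chiba split off this direction and identified the other Kovalevskaya exponents with eigenvalues at fixed points, working in charts of a weighted projective space or a weighted blow-up (\cite[Theorem 3.4]{C2015}, \cite[Proposition 4.2]{C2020}).
Matsue adapted the argument of \cite{KMOT} to nonautonomous systems in \cite{Mat2025}.
In \cite{Mat2026} he relates periodic solutions of the two systems by weighted polar coordinates and compares their multipliers on quotient bundles.
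Our Lemma \ref{lem-polar} is the same change of coordinates, stated for vector fields.

The comparison of $RL$ with $LR$ is due to Flanders \cite{F1951}, and its treatment by dimensions of kernels appears in Lippert and Strang \cite{LS2009}. We prove the case we need.
The contribution of this paper is the factorization above and the proof that results from it.
\end{rem}

\section{Preliminaries: the two descriptions of blow-up}
\label{sec-prelim}

\subsection{Quasi-homogeneity and the balance law}

Fix $k>0$ and nonnegative integers $\alpha_1,\ldots,\alpha_n$, not all zero.
Put $\Lambda={\rm diag}(\alpha_1,\ldots,\alpha_n)$ and $s^\Lambda={\rm diag}(s^{\alpha_1},\ldots,s^{\alpha_n})$ for $s>0$.
We consider $f=f_{\alpha,k}+f_{\rm res}$, where both terms are $C^1$ and $f_{\alpha,k}$ is {\em quasi-homogeneous of type $\alpha$ and order $k+1$}:
\begin{equation}
\label{QH}
f_{\alpha,k}(s^\Lambda\by)=s^k s^\Lambda f_{\alpha,k}(\by)\qquad (s>0,\ \by\in\mathbb{R}^n).
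\end{equation}
The term $f_{\rm res}$ is of lower order, in the sense of Assumption \ref{ass} below.

\begin{dfn}[\cite{Part1}]\rm
Let $\Phi(\bY)=f_{\alpha,k}(\bY)-\frac1k\Lambda\bY$.
The {\em balance law} is the equation $\Phi(\bY_0)=0$.
The {\em blow-up power-determining matrix} of a root $\bY_0$ is $A=D\Phi(\bY_0)$.
\end{dfn}

\subsection{The horizon and the desingularized vector field}

Let $c$ be the least common multiple of the positive $\alpha_i$, and set
\begin{equation*}
p(\bx)=\Big(\sum_{\alpha_i>0}x_i^{2c/\alpha_i}\Big)^{1/2c},\qquad
\sigma=1-p^{2c},\qquad q=1-\frac{2c-1}{2c}\,\sigma=p^{2c}+\frac{\sigma}{2c}.
\end{equation*}
(In \cite{KMOT}, $\sigma$ is written $\kappa^{-1}$.)
The {\em quasi-parabolic compactification} \cite{MT2020} is the substitution $\by=\sigma(\bx)^{-\Lambda}\bx$ on $\cD=\{p<1\}$, and the {\em horizon} is $\cE=\{p=1\}$.
Differentiating $p(s^\Lambda\bx)=s\,p(\bx)$ at $s=1$ gives
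\begin{equation}
\label{Euler}
\nabla (p^{2c})^T\Lambda\bx=2c\,p^{2c},\qquad\text{so}\qquad \nabla p(\bx)^T\Lambda\bx=1\quad\text{on }\cE .
\end{equation}
Thus $\Lambda\bx$ is transversal to $\cE$.

On $\cD$, put $\tilde f(\bx)=\sigma^k\sigma^\Lambda f(\sigma^{-\Lambda}\bx)$, and define $\tilde f_{\rm res}$ from $f_{\rm res}$ in the same way.
By \eqref{QH}, $\tilde f=f_{\alpha,k}+\tilde f_{\rm res}$.

\begin{ass}
\label{ass}
As $\bx\in\cD$ tends to any point of $\cE$, we have $\tilde f_{\rm res}=o(\sigma)$ and $D\tilde f_{\rm res}=o(1)$.
\end{ass}

We assume this throughout.
It follows from \cite[Assumption 3.9]{KMOT}, which requires $O(\sigma^{1+\epsilon})$ and $o(\sigma^{1+\epsilon})$ respectively.
Extend $\tilde f_{\rm res}$ by zero outside $\cD$.
Since $\sigma$ is a polynomial vanishing on $\cE$, the extension is $C^1$ on $\mathbb{R}^n$, and it vanishes on $\cE$ together with its derivative.
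The {\em desingularized vector field} is the $C^1$ field
\begin{equation}
\label{g}
g(\bx)=q(\bx)\tilde f(\bx)-G(\bx)\Lambda\bx,\qquad G=\frac1{2c}\nabla(p^{2c})^T\tilde f .
\end{equation}
By \eqref{Euler}, $\nabla(p^{2c})^Tg=2c\,(q-p^{2c})\,G$. That is,
\begin{equation}
\label{sigma}
\nabla\sigma^T g=-G\sigma .
\end{equation}
In particular, $g$ is tangent to $\cE$.

\section{Correspondence between the two descriptions}
\label{sec-corr}

\subsection{Roots and equilibria}

Every $\bY$ with $p(\bY)>0$ is uniquely of the form $\rho^\Lambda\bx$ with $\rho>0$ and $\bx\in\cE$; here $\rho=p(\bY)$.
If all $\alpha_i$ are positive, the condition $p(\bY)>0$ just says $\bY\neq0$.

\begin{lem}
\label{lem-polar}
For $\rho>0$ and $\bx\in\cE$,
\begin{equation}
\label{polar}
\rho^{-\Lambda}\Phi(\rho^\Lambda\bx)=\rho^k g(\bx)+\Big(\rho^kG(\bx)-\frac1k\Big)\Lambda\bx .
\end{equation}
\end{lem}

\begin{proof}
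By \eqref{QH}, the left side is $\rho^kf_{\alpha,k}(\bx)-\frac1k\Lambda\bx$.
On $\cE$ we have $q=1$ and $\tilde f=f_{\alpha,k}$, so \eqref{g} reads $f_{\alpha,k}=g+G\Lambda\bx$.
\end{proof}

\begin{thm}[Correspondence of roots]
\label{thm-roots}
The relations
\begin{equation*}
\bY_0=r^\Lambda\bx_\ast,\qquad r=p(\bY_0)=(kC_\ast)^{-1/k},\qquad C_\ast=G(\bx_\ast)
\end{equation*}
define a bijection between the roots $\bY_0$ of the balance law with $p(\bY_0)>0$ and the equilibria $\bx_\ast\in\cE$ of $g$ with $C_\ast>0$.
\end{thm}

\begin{proof}
In \eqref{polar}, $g(\bx)$ is tangent to $\cE$ and $\Lambda\bx$ is transversal.
So the right side vanishes if and only if $g(\bx)=0$ and $k\rho^kG(\bx)=1$.
\end{proof}

\subsection{Factorization of the two matrices}

Fix a corresponding pair $\bY_0$, $\bx_\ast$. Note that $kC_\ast=r^{-k}$.
From now on linear spaces and maps are complexified. Put
\begin{equation*}
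\bv_\ast=\Lambda\bx_\ast,\qquad \bv_0=\Lambda\bY_0=r^\Lambda\bv_\ast,\qquad T=T_{\bx_\ast}\cE,\qquad P_\ast=\bv_\ast\nabla p(\bx_\ast)^T .
\end{equation*}
By \eqref{Euler}, $\mathbb{C}^n=\mathbb{C}\bv_\ast\oplus T$, and $I-P_\ast$ is the projection onto $T$ along $\bv_\ast$. Define
\begin{equation*}
L=(I-P_\ast)\,r^{-\Lambda}:\ \mathbb{C}^n\to T,\qquad R=r^{-k}(A-I)\,r^\Lambda:\ T\to\mathbb{C}^n .
\end{equation*}
Then $\ker L=\mathbb{C}\bv_0$, and $Lr^\Lambda$ is the identity on $T$.

These are the rules in Tables 1 and 2 of \cite{KMOT}.
There $R$ is written as $r^\Lambda(A_g-kC_\ast I)$, with $A_g=Df_{\alpha,k}(\bx_\ast)-C_\ast\Lambda$.
The two expressions agree because the derivative of \eqref{QH} gives $Ar^\Lambda=r^kr^\Lambda A_g$.

\begin{prop}
\label{prop}
We have $A\bv_0=\bv_0$ and $Dg(\bx_\ast)\bv_\ast=-C_\ast\bv_\ast$.
The space $T$ is invariant under $Dg(\bx_\ast)$, and the restriction $J=Dg(\bx_\ast)|_T$ satisfies
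\begin{equation}
\label{factor}
RL=r^{-k}(A-I),\qquad LR=J-r^{-k}I .
\end{equation}
\end{prop}

\begin{proof}
Since $g$ and $\sigma$ vanish at $\bx_\ast$, the derivative of \eqref{sigma} there is
\begin{equation}
\label{left}
\nabla\sigma(\bx_\ast)^TDg(\bx_\ast)=-C_\ast\nabla\sigma(\bx_\ast)^T .
\end{equation}
Hence $T=\ker\nabla\sigma(\bx_\ast)^T$ is invariant.

Next differentiate \eqref{polar} at $(\rho,\bx)=(r,\bx_\ast)$, where $\Phi(\rho^\Lambda\bx)$, $g(\bx)$ and $\rho^kG(\bx)-\frac1k$ all vanish.
Applying $\rho\,\partial_\rho$, and differentiating in a direction $\bu\in T$, we get respectively
\begin{equation*}
r^{-\Lambda}A\bv_0=kr^kC_\ast\bv_\ast=\bv_\ast,\qquad
r^{-\Lambda}Ar^\Lambda\bu\in r^kJ\bu+\mathbb{C}\bv_\ast .
\end{equation*}
The first relation says $A\bv_0=\bv_0$. Hence $(A-I)r^\Lambda P_\ast=0$, which gives the formula for $RL$.
Applying $I-P_\ast$ to the second gives the formula for $LR$.

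It remains to find $Dg(\bx_\ast)\bv_\ast$.
As $\tilde f_{\rm res}$ and $D\tilde f_{\rm res}$ vanish at $\bx_\ast$, we may take $\tilde f=f_{\alpha,k}$ for this purpose.
From $g(\bx_\ast)=0$ we have $f_{\alpha,k}(\bx_\ast)=C_\ast\Lambda\bx_\ast$.
So along the curve $\bx=s^\Lambda\bx_\ast$, \eqref{QH} gives $f_{\alpha,k}(\bx)=s^kC_\ast\Lambda\bx$, and \eqref{g} gives $g(\bx)=\phi(s)\Lambda\bx$ with a scalar $C^1$ function $\phi$ vanishing at $s=1$.
Therefore $Dg(\bx_\ast)\bv_\ast=\phi'(1)\bv_\ast$.
Since $\bv_\ast\notin T$, \eqref{left} forces $\phi'(1)=-C_\ast$.
\end{proof}

\subsection{Correspondence of eigenstructures}

For $\tilde\lambda\in\mathbb{C}$, $\lambda=r^{-k}\tilde\lambda$ and $j\ge0$, write
\begin{equation*}
V_j=\ker(A-\tilde\lambda I)^j\subset\mathbb{C}^n,\qquad W_j=\ker(J-\lambda I)^j\subset T .
\end{equation*}

\begin{thm}[Correspondence of eigenstructures]
\label{thm-main}
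Under Assumption \ref{ass}, let $\bY_0$ and $\bx_\ast$ correspond as in Theorem \ref{thm-roots}.
\begin{enumerate}
\item The matrix $A$ has the eigenpair $(1,\bv_0)$. The matrix $Dg(\bx_\ast)$ is the direct sum of $-C_\ast$ on $\mathbb{C}\bv_\ast$ and $J$ on $T$.
\item For all $\tilde\lambda$ and $j$, we have $LV_j\subset W_j$ and $RW_j\subset V_j$.
If $\tilde\lambda\neq1$, then $L:V_j\to W_j$ and $R:W_j\to V_j$ are isomorphisms, and the Jordan blocks of $A$ at $\tilde\lambda$ and of $J$ at $\lambda$ agree in number and size.
\item Let $\tilde\lambda=1$, so that $\lambda=kC_\ast$. For $j\geq1$,
\begin{align*}
W_j&=L\,\{\bU\in V_{j+1}\mid (A-I)^j\bU\in\mathbb{C}\bv_0\},\\
V_j&=\mathbb{C}\bv_0\oplus r^\Lambda\{\bu\in W_j\mid R\bu\in V_{j-1}\}.
\end{align*}
Let $m\ge1$ be the least integer with $\bv_0\notin{\rm im}\,(A-I)^m$.
The Jordan blocks of $J$ at $kC_\ast$ have the same sizes as those of $A$ at $1$, except that one block of size $m$ has become one of size $m-1$ (and disappears if $m=1$).
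\end{enumerate}
In particular, if the eigenvalues of $A$ with multiplicity are $1,\tilde\lambda_2,\ldots,\tilde\lambda_n$, then those of $Dg(\bx_\ast)$ are $-C_\ast,r^{-k}\tilde\lambda_2,\ldots,r^{-k}\tilde\lambda_n$.
The rules are collected in Table \ref{table}.
\end{thm}

\begin{table}[ht]
\centering
\begin{tabular}{lcc}
\hline
 & $A$ & $Dg(\bx_\ast)$\\
\hline
Common eigenpair & $(1,\ \Lambda\bY_0)$ & $(-C_\ast,\ \Lambda\bx_\ast)$\\
Remaining eigenvalues & $\tilde\lambda$ & $r^{-k}\tilde\lambda$\\
From $A$ & $\bU$ & $L\bU=(I-P_\ast)r^{-\Lambda}\bU$\\
To $A$, $\tilde\lambda\ne1$ & $R\bu=r^\Lambda(A_g-kC_\ast I)\bu$ & $\bu\in T$\\
To $A$, $\tilde\lambda=1$ & $r^\Lambda\bu$ & $\bu\in T$\\
\hline
\end{tabular}
\caption{The correspondence. The last three rows convert generalized eigenvectors.}
\label{table}
\end{table}

\begin{proof}
Part 1 is contained in Proposition \ref{prop}.

2. Put $\mu=r^{-k}(\tilde\lambda-1)$. By \eqref{factor},
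\begin{equation*}
V_j=\ker(RL-\mu I)^j,\qquad W_j=\ker(LR-\mu I)^j .
\end{equation*}
The inclusions follow from $L(RL)=(LR)L$ and $R(LR)=(RL)R$.
If $\mu\neq0$, then $RL$ is invertible on $V_j$ and $LR$ is invertible on $W_j$, so $L$ and $R$ are isomorphisms between these spaces.
The numbers of Jordan blocks of size at least $j$ are $\dim V_j-\dim V_{j-1}$ and $\dim W_j-\dim W_{j-1}$, so they agree.

3. Now $\mu=0$. Since $(LR)^jL=L(RL)^j$ and $\ker L=\mathbb{C}\bv_0\subset V_1$,
\begin{equation}
\label{preimage}
L^{-1}(W_j)=\{\bU\mid (A-I)^j\bU\in\mathbb{C}\bv_0\}\subset V_{j+1}.
\end{equation}
As $L$ is onto, this gives the formula for $W_j$.
For the other formula, write $\bU=a\bv_0+r^\Lambda\bu$ with $\bu=L\bU$.
Then $\bU\in V_j$ if and only if $R\bu=RL\bU\in V_{j-1}$, and in that case $\bu\in W_j$ by part 2.

The integer $m$ exists because $\ker(A-I)^n\cap{\rm im}\,(A-I)^n=\{0\}$.
The left side of the equality in \eqref{preimage} has dimension $\dim W_j+1$.
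The right side has dimension $\dim V_j+1$ for $j<m$, and $\dim V_j$ for $j\ge m$.
So in passing from $A$ to $J$, the number of blocks of size at least $j$ drops by one for $j=m$ and is unchanged for every other $j$.
\end{proof}

\begin{rem}\rm
\label{rem-reading}
Theorem \ref{thm-main} gives \cite[Theorem 3.20]{KMOT} and makes two points of its statement precise.
First, Jordan blocks are compared after the block of $\bv_\ast$ has been set aside. This matters when $-1/k$ is an eigenvalue of $A$.
Second, at the exceptional eigenvalue $\tilde\lambda=1$ the rule $R$ may return zero, and part 3 supplies the rule that works there.
Both situations occur in Section \ref{sec-jordan}.
\end{rem}

\subsection{Existence of blow-ups and the stability gap}

We now recover Theorems 3.21 and 3.22 of \cite{KMOT}, using the stable manifold theorem in the following form \cite[Section 9.2]{T2012}.
Through an equilibrium of a $C^1$ vector field passes a $C^1$ manifold whose points converge to the equilibrium in forward time, and whose tangent space there is the sum of the generalized eigenspaces for the eigenvalues with negative real part.
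If the equilibrium is hyperbolic, this manifold is its local stable set $W^s_{\rm loc}$.

\begin{cor}
\label{cor}
Under Assumption \ref{ass}, let $\bY_0$ be a root of the balance law with $p(\bY_0)>0$.
\begin{enumerate}
\item Equation \eqref{ODE} has a blow-up solution with $\theta(t)^{\Lambda/k}\by(t)\to\bY_0$ as $t\to t_{\max}$.
In particular, $y_i(t)\sim Y_{0,i}\,\theta(t)^{-\alpha_i/k}$ whenever $Y_{0,i}\ne0$.
\item The equilibrium $\bx_\ast$ is hyperbolic if and only if $A$ has no eigenvalue on $i\mathbb{R}$.
In that case $\dim W^s_{\rm loc}(\bx_\ast;g)=m_A+1$, where $m_A$ counts the eigenvalues of $A$ with negative real part, with multiplicity.
\end{enumerate}
\end{cor}

\begin{proof}
Part 2 follows from the list of eigenvalues in Theorem \ref{thm-main}, since $C_\ast>0$.

For part 1, the tangent space of the manifold above contains the transversal vector $\bv_\ast$, so the manifold meets $\cD$.
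Take a solution of $d\bx/d\tau=g(\bx)$ that starts in $\cD$ and tends to $\bx_\ast$.
By \eqref{sigma}, $d\sigma/d\tau=-G\sigma$ with $G\to C_\ast>0$, so $\sigma$ stays positive and decays exponentially.
Hence the time $t$ defined by $dt=q\sigma^k\,d\tau$ increases to a finite limit $t_{\max}$.
The function $\by=\sigma^{-\Lambda}\bx$ satisfies
\begin{equation*}
\frac{d\by}{d\tau}=\sigma^{-\Lambda}(g+G\Lambda\bx)=q\sigma^kf(\by),
\end{equation*}
so it solves \eqref{ODE} in the time $t$.
Finally, $d(\sigma^k)/dt=-kG/q\to-r^{-k}$.
Therefore $\theta^{1/k}/\sigma\to r$, and $\theta^{\Lambda/k}\by=(\theta^{1/k}/\sigma)^\Lambda\bx\to r^\Lambda\bx_\ast=\bY_0$.
\end{proof}

Part 1 does not need the hyperbolicity assumed in \cite{KMOT}.
Existence results of this kind, starting from a particular solution of the quasi-homogeneous part, go back to Kozlov and Furta \cite{KF2013}.

\section{Examples}
\label{sec-ex}

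In both examples $\alpha=(1,2)$, $k=1$ and $p(\bx)^4=x_1^4+x_2^2$.

\subsection{A Keyfitz--Kranser-type system}

For $f=(y_1^2-y_2,\ \frac13y_1^3-y_1)^T$ we have $\tilde f_{\rm res}=(0,-\sigma^2x_1)^T$, so Assumption \ref{ass} holds.
The nonzero roots are $\bY_0=(3\pm\sqrt3,\ 9\pm5\sqrt3)^T$, with $r^4=408\pm234\sqrt3$.
The trace of $A$ is $3\pm2\sqrt3$, so its eigenvalues are $1$ and $2\pm2\sqrt3$.
By Theorem \ref{thm-main}, those of $Dg(\bx_\ast)$ are $-1/r$ and $(2\pm2\sqrt3)/r$.
They are approximately $-0.1873$ and $1.0232$ for the upper sign, and $-0.7801$ and $-1.1422$ for the lower sign.
These match the values computed numerically from $g$ in \cite[Section 4.5]{KMOT}.

\subsection{A family with exceptional eigenvalues}
\label{sec-jordan}

Let $f=(y_1^2+ay_2,\ by_1y_2)^T$ with $a,b\in\mathbb{R}$, and take $\bY_0=\bx_\ast=(1,0)^T$.
Then $r=C_\ast=1$, the space $T$ is spanned by ${\bf e}_2=(0,1)^T$, and
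\begin{equation*}
A=\begin{pmatrix}1&a\\0&b-2\end{pmatrix},\qquad
R{\bf e}_2=\begin{pmatrix}a\\b-3\end{pmatrix},\qquad
Dg(\bx_\ast)=\begin{pmatrix}-1&0\\0&b-2\end{pmatrix}.
\end{equation*}
\begin{itemize}
\item If $b=3$ and $a\neq0$, then $m=2$. The Jordan block of $A$ of size $2$ becomes a block of $J$ of size $1$. The case $a=1$ appears in \cite[Section 4.6]{KMOT}.
\item If $b=3$ and $a=0$, then $A=I$, $m=1$ and $R=0$. The eigenvector ${\bf e}_2$ of $A$ is recovered by $r^\Lambda$, but not by $R$.
\item If $b=1$, then $Dg(\bx_\ast)=-I$ has two blocks at $-C_\ast$, while $A$ has one at $-1/k$. The extra block is that of $\bv_\ast$.
\end{itemize}

\section*{Concluding Remarks}

The proof of Proposition \ref{prop} uses the vanishing of $D\tilde f_{\rm res}$ on the horizon only in its last paragraph.
Suppose instead that $\tilde f_{\rm res}$ merely has a $C^1$ extension vanishing on $\cE$, as happens for asymptotically quasi-homogeneous polynomial fields with integer $k$.
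Then $\bv_\ast$ need not be an eigenvector of $Dg(\bx_\ast)$.
However, \eqref{factor} and \eqref{left} still hold, and \eqref{left} says that $Dg(\bx_\ast)$ acts on $\mathbb{C}^n/T$ as $-C_\ast$.
So parts 2 and 3 of Theorem \ref{thm-main}, and the list of eigenvalues, remain valid for this larger class.

\end{document}
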